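\documentclass[leqno]{amsart}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{wrn}[thm]{Warning}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\PrL}{\mathbf{Pr}^{L}_{\mathrm{st}}}
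\newcommand{\OO}{\mathbf{O}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}

\title{Genuine equivariant spectra are cofree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\infty$-category of genuine $G$-spectra, for $G$ a compact Lie group, is terminal among the stable $\infty$-categories that are compactly generated by the $G$-orbits and have the expected geometric fixed points. Such a terminal object exists with any small $\infty$-category $T$ in place of the orbit category: it consists of the modules over a Bousfield localization of the identity functor of $\Fun(T^\op,\Sp)$. This defines genuine $T$-spectra without any orbitality hypothesis. For well-founded $T$, the same $\infty$-category is the initial one in which certain mapping spectra vanish. We deduce that the invertibility of representation spheres is equivalent to a vanishing condition, and we determine exactly which well-founded EI bases with a terminal object carry a stable theory with dualizable orbits.
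\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation}: Let $G$ be a compact Lie group with orbit $\infty$-category $\OO_G$. Stabilizing the $\infty$-category of $G$-spaces $\Spc_G=\Fun(\OO_G^\op,\Spc)$ produces the naive $G$-spectra $\Sp_G=\Fun(\OO_G^\op,\Sp)$. The $\infty$-category $\Sp^G$ of genuine $G$-spectra has much more structure: there are transfers, the orbits are dualizable, and the representation spheres are invertible. Shah's paper \cite{Shah} begins by asking for a categorical procedure that leads from $\Spc_G$ to $\Sp^G$.

For finite $G$, an answer was given by Nardin \cite{Nardin}: one forces coproducts and products indexed by finite $G$-sets to agree. This works over any atomic orbital $\infty$-category $T$ and yields spectral Mackey functors \cite{Barwick,GM}. The hypothesis on $T$ is a real restriction. Shah's universal property of $T$-spaces holds for every $T$, while orbitality already fails for the orbit category of the circle. For compact Lie groups one may instead invert the representation spheres \cite{GepnerMeier,BrinkLenz} or, by a theorem of Cnossen \cite{Cnossen}, make the orbits dualizable; see also \cite{Campion}. Each of these answers names the desired structure in advance and then adjoins it freely.

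\medskip
\textbf{Question}: Is $\Sp^G$ determined by $\Spc_G$ in a way that makes no reference to transfers, duals or representations? If so, does the same procedure apply over an arbitrary base?
\medskip

We answer both questions by describing functors \emph{into} $\Sp^G$. Naive $G$-spectra, genuine $G$-spectra and the intermediate theories indexed on incomplete universes \cite{Lewis} share two features. The orbits are compact generators, and the geometric fixed points of $\Sigma^\infty X$ are computed from the fixed points of $X$. We take these features as axioms.

Let $T$ be a small $\infty$-category, let $\Sp_T=\Fun(T^\op,\Sp)$ be the stabilization of $\Spc_T=\Fun(T^\op,\Spc)$, and let $\bS[t]=\Sigma^\infty_+\Map_T(-,t)$. Write $s<t$ if there is a map $s\to t$ but no map $t\to s$. A \emph{geometric stabilization} of $\Spc_T$ is a colimit-preserving functor $F\colon\Sp_T\to C$ to a presentable stable $\infty$-category such that
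\begin{enumerate}[label=(S\arabic*),leftmargin=8ex]
\item the objects $F\bS[t]$ are compact generators of $C$;
\item the map $X(t)\to\hom_C(F\bS[t],FX)$ is an equivalence whenever $X(s)\simeq0$ for all $s<t$.
\end{enumerate}
No monoidal or parametrized structure on $C$ is assumed. A morphism of geometric stabilizations is a colimit-preserving functor under $\Sp_T$. The naive theory is the initial example, and our main theorem says that the genuine theory lies at the other extreme.

\begin{thm}\label{thm:A}
For every small $\infty$-category $T$ there is a terminal geometric stabilization
\[ \Sigma^\infty\colon\Sp_T\to\Sp^T. \]
It is equivalent to
\begin{enumerate}
\item the $\infty$-category of genuine $G$-spectra, if $T=\OO_G$ for a compact Lie group $G$;
\item the $\infty$-category of proper genuine $G$-spectra, if $T$ is the category of orbits with finite stabilizers of a discrete group $G$;
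\item the $\infty$-category of spectral Mackey functors on $T$, if $T$ is orbital, inductive, and has a terminal object.
\end{enumerate}
\end{thm}

Here $T$ is \emph{well-founded} if it has no infinite chain $t_0>t_1>\cdots$, and \emph{inductive} if in addition it is EI, meaning that all endomorphisms are invertible. The theorem says that the transfers, including the dimension-shifting ones, are the universal operations compatible with (S1) and (S2).

The $\infty$-category $\Sp^T$ also has a universal property of the opposite variance. Let $\Delta_t$ be the quotient of $\bS[t]$ obtained by setting its values at all $s<t$ equal to zero. For $t=G/H$ this is the suspension spectrum of $G_+\wedge_H\EP_H$, where $\mathcal P_H$ is the family of proper subgroups of $H$. Call a colimit-preserving functor $E\colon\Sp_T\to D$ to a presentable stable $\infty$-category \emph{separated} if
\[ \hom_D(E\Delta_t,E\bS[s])\simeq0\qquad\text{for all }s<t. \]

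\begin{thm}\label{thm:B}
Let $T$ be well-founded. Every separated functor extends along every geometric stabilization, uniquely up to contractible choice. Moreover, $\Sigma^\infty\colon\Sp_T\to\Sp^T$ is the initial separated functor, and it is the only separated geometric stabilization.
\end{thm}

Orbitality therefore plays no role in the existence of genuine $T$-spectra. A weak form of it turns out to be exactly what duality requires. Give $\Sp_T$ the pointwise tensor product, and say that $T$ is \emph{stably orbital} if $\bS[s]\otimes\bS[t]$ is compact in $\Sp_T$ for all $s$ and $t$.

\begin{thm}\label{thm:C}
Let $T$ be inductive with a terminal object. Then $\Spc_T$ admits a symmetric monoidal geometric stabilization $F$ with all $F\bS[t]$ dualizable if and only if $T$ is stably orbital, and any such stabilization is $\Sp^T$. In this case, the following are equivalent for a symmetric monoidal left adjoint $E\colon\Sp_T\to D$:
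\begin{enumerate}
\item $E$ is separated.
\item Every $E\bS[t]$ is dualizable.
\item $E$ extends to a symmetric monoidal left adjoint $\Sp^T\to D$.
\end{enumerate}
The extension in \textup{(3)} is unique up to contractible choice.
\end{thm}

Applied to modules, these results reduce the invertibility of representation spheres to a condition that mentions no representations.

\begin{cor}\label{cor:D}
Let $G$ be a compact Lie group and let $M$ be a presentable stable $\Spc_G$-module. Then all representation spheres act invertibly on $M$ if and only if
\[ \hom_M\big((G_+\wedge_H\EP_H)\otimes m',\ G/K_+\otimes m\big)\simeq0 \]
for all closed subgroups $K\subsetneq H$ of $G$ and all $m,m'\in M$.
\end{cor}

\begin{wrn}
When $T$ is not well-founded, we prove that $\Sp^T$ is terminal but not that it is initial among separated functors. Axiom (S2) tests geometric fixed points only at objects of $T$. For an infinite profinite group it thus sees only the open subgroups, and we do not claim to recover the usual theory in that case.
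\end{wrn}

\subsection*{Where do the transfers come from?}
Take $G=C_p$. A functor $E$ is separated precisely when maps $E(G/G_+)\to E(G_+)$ are the same as maps $E(EG_+)\to E(G_+)$. Among naive spectra there is already a map $EG_+\to G_+$, given by the sum of the group elements. Separatedness extends it over $G/G_+$, and the extension is the transfer.

Behind this example is the theorem of Klein \cite{Klein1,Klein2}, in the form given by Nikolaus and Scholze \cite[Theorem~I.4.1]{NS}, that the norm map is the terminal colimit-preserving approximation to homotopy fixed points. This is in essence Theorem~\ref{thm:A} for a base with two objects (Example~\ref{exm:cone}), and it is the starting point of the present paper. Glasman \cite{Glasman} and Ayala, Mazel-Gee and Rozenblyum \cite{AMGR} reconstruct $\Sp^G$ by gluing its geometric fixed points along generalized Tate constructions. From their point of view it is a familiar fact that $\Sp^G$ is separated, since these constructions kill induced objects. Barthel, Hilman and Konovalov \cite{BHK} use induction over geometric fixed points to prove a recognition principle for $T$-spectra, in which the comparison functor is supplied by Nardin's theorem. For $T=\OO_G$, the equivalence of (2) and (3) in Theorem~\ref{thm:C} is due to Cnossen \cite{Cnossen}.

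Our construction does not glue strata. We encode a geometric stabilization by a monad on $\Sp_T$. Axiom (S2) then says that the cofiber of the unit is a strictly triangular matrix of spectra. Strictly triangular matrices are closed under multiplication, and this alone implies that the Bousfield localization of the identity matrix away from them is a monad, with all coherences determined. The modules over this monad are the genuine $T$-spectra.

\subsection*{Linear overview}
\begin{enumerate}[leftmargin=6ex]
\item[(\S 2)] We collect some facts about supports of presheaves and check that the classical theories are geometric stabilizations.
\item[(\S 3)] We construct $\Sp^T$ (Construction~\ref{cnstr:main}) and prove that it is terminal (Theorem~\ref{thm:terminal}).
\item[(\S 4)] We find generators for the strictly triangular functors (Proposition~\ref{prp:generators}), prove Theorem~\ref{thm:B}, and finish the proof of Theorem~\ref{thm:A}. We then construct geometric fixed point functors and the $T$-category of $T$-spectra.
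\item[(\S 5)] We construct the smash product over a stably orbital base (Proposition~\ref{prp:monoidal}).
\item[(\S 6)] We show that separatedness forces duality (Theorem~\ref{thm:rigid}) and that geometric stabilizations reflect compactness (Proposition~\ref{prp:reflect}). Theorem~\ref{thm:C} and Corollary~\ref{cor:D} follow. We end with a filtered form of the tom Dieck splitting.
\end{enumerate}

\subsection*{Notation and conventions}
We work with presheaves on $T$, as in the introduction of \cite{Shah}; the body of that paper uses the base $S=T^\op$. We write $\Map$ for mapping spaces and $\hom$ for mapping spectra. We let $\PrL$ be the symmetric monoidal $\infty$-category of presentable stable $\infty$-categories and colimit-preserving functors, with internal hom $\Fun^L$. Monoidal structures and module structures on presentable $\infty$-categories are always assumed to preserve colimits in each variable. A \emph{localizing} subcategory is a full stable subcategory closed under colimits.

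\section{Geometric stabilizations}

Fix a small $\infty$-category $T$. Write $s\le t$ if there is a map $s\to t$, and $s\sim t$ if $s\le t\le s$. If $T$ is inductive, then a map $s\to t$ is invertible exactly when $s\sim t$. In that case we let $W_t$ be the automorphism group of $t$ and put $\Sp^{hW_t}=\Fun((BW_t)^\op,\Sp)$.

\subsection*{Sieves and supports}

\begin{ntn}
A \emph{sieve} is a full subcategory $U\subset T$ such that $s\le u\in U$ implies $s\in U$. Examples are $T_{<t}$ and $T_{\le t}$. Let $\one_U\in\Sp_T$ be the suspension spectrum of the subterminal presheaf determined by $U$, so that $\one_U$ has value $\bS$ on $U$ and $0$ elsewhere. Put
\[ \delta_t=\cofib(\one_{<t}\to\one_{\le t}),\qquad \Delta_t=\delta_t\otimes\bS[t]. \]
We say that $X\in\Sp_T$ is \emph{supported on $U$} if it vanishes outside $U$, that it \emph{vanishes below $t$} if $X(s)\simeq0$ for all $s<t$, and that it is \emph{concentrated at $t$} if $X(s)\simeq0$ unless $s\sim t$.
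\end{ntn}

\begin{lem}\label{lem:support}
Let $U$ be a sieve and $t\in T$.
\begin{enumerate}
\item There is a natural equivalence $\one_U\otimes X\simeq\int^{s\in U}X(s)\otimes\bS[s]$. The objects supported on $U$ form the localizing subcategory generated by the $\bS[s]$ with $s\in U$, and the compact ones form the thick subcategory generated by these.
\item The objects concentrated at $t$ form the localizing subcategory generated by the $\Delta_{t'}$ with $t'\sim t$.
\item Suppose $T$ is inductive. Evaluation at $t$ identifies the objects concentrated at $t$ with $\Sp^{hW_t}$, compatibly with tensor products. If $t$ is maximal in $U$, $X$ is supported on $U$, and $Y$ is concentrated at $t$, then $\hom(X,Y)\simeq\hom_{W_t}(X(t),Y(t))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) No object outside $U$ maps to $U$, so left Kan extension of presheaves from $U$ to $T$ is extension by zero. This gives the coend formula, and identifies the objects supported on $U$ with $\Sp_U$. The latter is compactly generated by the $\bS[s]$.

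(2) If $Y$ is concentrated at $t$ and $t'\sim t$, then (1) gives $\hom(\Delta_{t'},Y)\simeq Y(t')$. So the $\Delta_{t'}$ detect zero objects in the localizing subcategory in question, and hence generate it.

(3) If $t$ is maximal in $U$, then $t$ maps to no inequivalent object of $U$. Thus right Kan extension of presheaves from the full subcategory $BW_t$ to $U$ is extension by zero. Both claims follow, taking $U=T_{\le t}$ for the first.
\end{proof}

\begin{ntn}\label{ntn:chain}
Suppose $T$ is well-founded. Choose representatives $(t_\alpha)_{\alpha<\lambda}$ for the $\sim$-classes, indexed by an ordinal, such that $t_\beta<t_\alpha$ implies $\beta<\alpha$. For $\alpha\le\lambda$, let $U_\alpha$ be the sieve formed by the classes of the $t_\beta$ with $\beta<\alpha$. The objects $\one_{U_\alpha}$ form a continuous filtration of the unit of $\Sp_T$ with successive cofibers $\delta_{t_\alpha}$.
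\end{ntn}

\subsection*{First properties and examples}

Geometric stabilizations were defined by axioms (S1) and (S2) in the introduction. They span a full subcategory of $(\PrL)_{\Sp_T/}$.

\begin{lem}\label{lem:basic}
Let $F\colon\Sp_T\to C$ be a geometric stabilization.
\begin{enumerate}
\item Let $X$ be supported on a sieve $U$. If $Y$ vanishes on $U$, or is concentrated at a maximal object of $U$, then $\hom(X,Y)\to\hom(FX,FY)$ is an equivalence.
\item If $T$ is well-founded, then $F$ is conservative.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume that $X=\bS[s]$ with $s\in U$. In either case $Y$ vanishes below $s$, so (S2) applies. For (2), let $X\not\simeq0$ and choose $t$ minimal with $X(t)\not\simeq0$. Then $\hom(F\bS[t],FX)\simeq X(t)$ is nonzero.
\end{proof}

\begin{exm}[Compact Lie groups]\label{exm:Lie}
The $\infty$-category $\OO_G$ is inductive, and $G/K<G/H$ exactly when $K$ is conjugate to a proper subgroup of $H$. We use the following standard facts \cite{LMS,MM}. The functor $F\colon\Sp_G\to\Sp^G$ extending $\Sigma^\infty_+$ is symmetric monoidal. The orbits are compact and dualizable generators. The composite
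\[ X(G/H)\to(FX)^H\to\Phi^HFX \]
is an equivalence. Finally, $Y^H\to\Phi^HY$ is an equivalence if $\Phi^KY\simeq0$ for all $K\subsetneq H$. The last two facts give (S2), so $F$ is a geometric stabilization.
\end{exm}

\begin{exm}[Proper actions]\label{exm:proper}
Let $G$ be discrete and let $T$ be the category of orbits $G/H$ with $H$ finite, which is inductive. The proper genuine $G$-spectra of \cite{DHLPS} are compactly generated by these orbits. Restriction to $\Sp^H$ preserves colimits and has induction as its left adjoint, and both functors commute with suspension spectra. So (S2) follows from Example~\ref{exm:Lie} for the finite groups $H$.
\end{exm}

\begin{exm}[Mackey functors]\label{exm:Mackey}
Let $T$ be inductive with a terminal object. Suppose $T$ is orbital, meaning that its finite coproduct completion $\FF_T$ has pullbacks. Let $F\colon\Sp_T\to\Fun^\oplus(A^{\mathrm{eff}}(\FF_T),\Sp)$ be left adjoint to restriction. By \cite{Barwick,BGS}, $F$ is symmetric monoidal, the $F\bS[t]$ are self-dual compact generators, and $\hom(F\bS[t],F\bS[x])$ is the group completion of the $\mathbb E_\infty$-monoid of spans $t\leftarrow V\to x$ in $\FF_T$. This monoid is free on the spans with $V\in T$, naturally in $x$. Extending by colimits, we obtain
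\[ \hom(F\bS[t],FX)\simeq\colim_{(u\to t)\in(T_{/t})^\simeq}X(u). \]
The component of the identity contributes $X(t)$, and every other component has $u<t$. Hence (S2) holds.
\end{exm}

\section{The terminal stabilization}

\subsection*{A lemma on algebras}

The monad structure in our construction comes from the following observation.

\begin{lem}\label{lem:algebra}
Let $\sE$ be a stable monoidal $\infty$-category whose tensor product is exact in each variable. Let $\sJ\subset\sE$ be a full stable subcategory with $\sJ\otimes\sJ\subset\sJ$. Call $B\in\sE$ \emph{local} if $\Map(J,B)\simeq\ast$ for all $J\in\sJ$, and let $\sS\subset\sE_{\one/}$ be the full subcategory on the maps $\one\to X$ with cofiber in $\sJ$.
\begin{enumerate}
\item If $\one\to A$ lies in $\sS$ and $A$ is local, then this map is the unit of an associative algebra structure on $A$.
\item If $A$ is an algebra whose unit lies in $\sS$, and $B$ is a local algebra, then $\Map_{\Alg(\sE)}(A,B)$ is contractible.
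\end{enumerate}
\end{lem}
\begin{proof}
The $\infty$-category $\sE_{\one/}=\{\one\}\times_\sE\Fun(\Delta^1,\sE)$ is monoidal, and $\Alg(\sE_{\one/})\simeq\Alg(\sE)_{\one/}\simeq\Alg(\sE)$. The cofiber of $\one\to X\otimes Y$ is an iterated extension of $X/\one$, $Y/\one$ and $(X/\one)\otimes(Y/\one)$. Hence $\sS$ is a monoidal subcategory. If $X\in\sS$ and $\one\to B$ is any map to a local object, then $\Map(X,B)\to\Map(\one,B)$ is an equivalence, so
\begin{equation}\label{eq:contractible}
\Map_{\one/}(X,B)\simeq\ast.\tag{$\ast$}
\end{equation}

In the situation of (1), it follows that $A$ is a terminal object of $\sS$. A terminal object of a monoidal $\infty$-category is an algebra \cite[\S 3.2.2]{HA}.

For (2), regard $B$ as an algebra in $\sE_{\one/}$. By \cite[\S 2.2.2]{HA}, the slice $(\sE_{\one/})_{/B}$ is monoidal, its forgetful functor is monoidal, and its algebras are the algebras over $B$. Pulling back to $\sS$ gives a monoidal functor $\sS_{/B}\to\sS$. The underlying functor is a right fibration with contractible fibers by \eqref{eq:contractible}, and so is an equivalence. Therefore $\Alg(\sS_{/B})\to\Alg(\sS)$ is an equivalence. Its fiber over $A$ is $\Map_{\Alg(\sE)}(A,B)$.
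\end{proof}

\subsection*{Strictly triangular functors}

From now on, $\sE$ is the $\infty$-category of exact endofunctors of $\Sp_T$, monoidal under composition. It contains the presentable $\infty$-category $\Fun^L(\Sp_T,\Sp_T)\simeq\Fun(T^\op\times T,\Sp)$ as a full subcategory closed under colimits.

\begin{dfn}
A colimit-preserving endofunctor $J$ of $\Sp_T$ is \emph{strictly triangular} if $(JX)(t)\simeq0$ whenever $X$ vanishes below $t$. Let $\sJ\subset\sE$ be the full subcategory of such functors.
\end{dfn}

\begin{lem}\label{lem:J}
The subcategory $\sJ$ is localizing, presentable, and closed under composition.
\end{lem}
\begin{proof}
The objects that vanish below $t$ are generated under colimits and shifts by the cofibers $Q_{t,u}$ of the maps $\one_{<t}\otimes\bS[u]\to\bS[u]$. So $\sJ$ is the kernel of the colimit-preserving functor
\[ \Fun^L(\Sp_T,\Sp_T)\to\prod_{t,u}\Sp,\qquad J\mapsto\big((JQ_{t,u})(t)\big)_{t,u}. \]
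This proves the first two claims. If $X$ vanishes below $t$, then it vanishes below every $s<t$. Hence $J'X$ vanishes below $t$ for $J'\in\sJ$, and so $(JJ'X)(t)\simeq0$ for $J\in\sJ$.
\end{proof}

\begin{cnstr}\label{cnstr:main}
By Lemma~\ref{lem:J}, the inclusion $\sJ\subset\Fun^L(\Sp_T,\Sp_T)$ has a right adjoint. Its counit at the identity functor gives a cofiber sequence
\[ K\to\id\to A \]
with $K\in\sJ$ and $A$ local. By Lemma~\ref{lem:algebra}(1), $A$ is a monad. We define the \emph{$\infty$-category of genuine $T$-spectra} to be
\[ \Sp^T\coloneqq\LMod_A(\Sp_T), \]
and we let $\Sigma^\infty\colon\Sp_T\to\Sp^T$ be the free module functor.
\end{cnstr}

\begin{prp}\label{prp:extension}
Let $F\colon\Sp_T\to C$ be a geometric stabilization, and let $E\colon\Sp_T\to D$ be a morphism of $\PrL$ with right adjoint $E^R$. If $E^RE\in\sE$ is local, then the space of colimit-preserving functors $C\to D$ under $\Sp_T$ is contractible.
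\end{prp}
\begin{proof}
The right adjoint $R$ of $F$ is given by $(Rc)(t)=\hom(F\bS[t],c)$. By (S1) it is conservative and preserves colimits. So $A'=RF$ preserves colimits, and $C\simeq\LMod_{A'}(\Sp_T)$ by the Barr--Beck theorem \cite[Theorem~4.7.3.5]{HA}. Axiom (S2) says exactly that the cofiber of $\id\to A'$ lies in $\sJ$.

Passing to right adjoints identifies the space in question with the space of right adjoint functors $D\to C$ lifting $E^R$ through $R$. Since $R$ preserves and reflects limits and colimits, every lift of $E^R$ is accessible and preserves limits, and so is a right adjoint. A lift of $E^R$ to $\LMod_{A'}(\Sp_T)$ is a left $A'$-module structure on $E^R\in\Fun(D,\Sp_T)$. The endomorphism object of $E^R$ is the monad $E^RE$ \cite[Lemma~4.7.3.1]{HA}. By \cite[\S 4.7.1]{HA}, the space of such module structures is therefore $\Map_{\Alg(\sE)}(A',E^RE)$. This is contractible by Lemma~\ref{lem:algebra}(2).
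\end{proof}

\begin{thm}\label{thm:terminal}
The functor $\Sigma^\infty\colon\Sp_T\to\Sp^T$ is the terminal geometric stabilization.
\end{thm}
\begin{proof}
Since $A$ preserves colimits, $\Sp^T$ is presentable and stable, and the forgetful functor to $\Sp_T$ is conservative and preserves colimits. This gives (S1). The cofiber of $\id\to A$ is $\Sigma K\in\sJ$, which gives (S2). Since $A$ is local, Proposition~\ref{prp:extension} applies with $E=\Sigma^\infty$.
\end{proof}

We illustrate the construction in the simplest case, where it reduces to a known one.

\begin{rec}[{\cite{Klein1,Klein2}, \cite[Theorem~I.4.1]{NS}}]\label{rec:norm}
Let $W$ be a group in spaces and let $D_W=(\Sigma^\infty_+W)^{hW}$ be its dualizing spectrum. There is a natural norm map $(D_W\otimes Y)_{hW}\to Y^{hW}$ for $Y\in\Sp^{hW}$. It is an equivalence for compact $Y$, and it is terminal among maps from colimit-preserving functors to $(-)^{hW}$. If $W$ is a compact Lie group, then $D_W$ is the sphere of the adjoint representation.
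\end{rec}

\begin{exm}\label{exm:cone}
Let $T$ be obtained from $BW$, with object $e$, by adjoining a terminal object $\ast$. A strictly triangular functor has the form $X\mapsto j(X(e))\otimes\delta_\ast$ for a colimit-preserving $j\colon\Sp^{hW}\to\Sp$. A map from it to the identity is a natural map
\[ j(X(e))\to\hom(\delta_\ast,X)=\fib\big(X(\ast)\to X(e)^{hW}\big). \]
Extension by zero is left adjoint to evaluation at $e$, so this is the same as a map $j\to\Sigma^{-1}(-)^{hW}$. By Recollection~\ref{rec:norm}, $(KX)(\ast)\simeq\Sigma^{-1}(D_W\otimes X(e))_{hW}$. The map from this spectrum to $X(\ast)$ factors through $(\one_{<\ast}\otimes X)(\ast)=0$, and hence
\[ (AX)(\ast)\simeq X(\ast)\oplus(D_W\otimes X(e))_{hW}. \]
\end{exm}

\section{Separated functors}

\subsection*{The second universal property}

For $s<t$, let $J_{s,t}$ be the functor $X\mapsto X(s)\otimes\Delta_t$. It is strictly triangular, because $\Delta_t(u)\not\simeq0$ implies $u\sim t$ and so $s<u$. For any exact endofunctor $B$, adjunction and the spectral Yoneda lemma give
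\[ \hom_\sE(J_{s,t},B)\simeq\hom(\Delta_t,B\bS[s]). \]
Taking $B=E^RE$, we see that $E$ is separated if and only if $\hom_\sE(J_{s,t},E^RE)\simeq0$ for all $s<t$. In particular, $\Sigma^\infty$ is separated.

\begin{rem}\label{rem:separated}
By Lemma~\ref{lem:support}, if $E$ is separated then $\hom(EY,EX)\simeq0$ whenever $Y$ is concentrated at $t$ and $X$ is compact and supported on $T_{<t}$. The name is suggested by the fact that compact subsets of a separated topological space are closed.
\end{rem}

\begin{prp}\label{prp:generators}
If $T$ is well-founded, then $\sJ$ is the localizing subcategory generated by the $J_{s,t}$. Consequently, $E$ is separated if and only if $E^RE$ is local.
\end{prp}
\begin{proof}
Let $J\in\sJ$. Notation~\ref{ntn:chain} gives a continuous filtration $\one_{U_\alpha}\otimes J(-)$ of $J$, whose successive cofibers have the form $J_t=\delta_t\otimes J(-)$. It suffices to treat these.

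If $X$ vanishes below $t$, then $JX$ vanishes at every $t'\sim t$, so $J_tX\simeq0$. It follows that $J_t(\one_{<t}\otimes X)\to J_tX$ is an equivalence for every $X$. By Lemma~\ref{lem:support}(1),
\[ J_tX\simeq\int^{s\in T_{<t}}X(s)\otimes J_t\bS[s] \]
naturally in $X$. Thus $J_t$ is a colimit of functors $X\mapsto X(s)\otimes Y$ with $s<t$ and $Y$ concentrated at $t$. By Lemma~\ref{lem:support}(2), these lie in the localizing subcategory generated by the $J_{s,t'}$ with $t'\sim t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion combines Propositions~\ref{prp:extension} and~\ref{prp:generators}. It shows that any separated geometric stabilization is initial among separated functors. Since $\Sigma^\infty$ is a separated geometric stabilization, the other two assertions follow.
\end{proof}

\subsection*{Recognizing the classical theories}

\begin{lem}\label{lem:dualsep}
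Let $E\colon\Sp_T\to D$ be a symmetric monoidal left adjoint with every $E\bS[s]$ dualizable, and let $M$ be a $D$-module in $\PrL$. Then
\[ \hom_M(E\Delta_t\otimes m',\,E\bS[s]\otimes m)\simeq0 \]
for all $s<t$ and $m,m'\in M$. In particular, $E$ is separated.
\end{lem}
\begin{proof}
Put $b=E\bS[s]$ and $y=E\Delta_t$. The presheaves $\bS[s]$ and $\Delta_t$ have disjoint supports, so $b\otimes y\simeq0$. The dual $b^\vee$ is a retract of $b^\vee\otimes b\otimes b^\vee$, so $b^\vee\otimes y\simeq0$ too. The spectrum in question is $\hom_M(b^\vee\otimes y\otimes m',m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Existence is Theorem~\ref{thm:terminal}. By Theorem~\ref{thm:B}, it remains to see that the geometric stabilizations of Examples~\ref{exm:Lie}, \ref{exm:proper} and~\ref{exm:Mackey} are separated. For the first and third, this is Lemma~\ref{lem:dualsep}.

For the second, we need $\hom_{\Sp^H}(\Sigma^\infty\EP_H,\Sigma^\infty_+G/K)\simeq0$ for finite subgroups $K\subsetneq H$ of $G$. The $H$-set $G/K$ has no fixed points. Its suspension spectrum is therefore a finite sum of objects $H/L_+\otimes m$, where $L\subsetneq H$ and $m$ is a sum of spheres. Now apply Lemma~\ref{lem:dualsep} to $\Sp^H$.
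\end{proof}

\begin{rem}
For a compact Lie group, we obtain a formula for the spectral Burnside category in terms of $\OO_G$ alone. The bimodule $(u,v)\mapsto\hom_{\Sp^G}(\Sigma^\infty_+u,\Sigma^\infty_+v)$ is the Bousfield localization of $\Sigma^\infty_+\Map_{\OO_G}(u,v)$ that kills the bimodules $\Delta_t(u)\otimes\Sigma^\infty_+\Map_{\OO_G}(s,v)$ for $s<t$.
\end{rem}

\subsection*{Geometric fixed points and change of base}

\begin{prp}
Let $T$ be well-founded and let $F\colon\Sp_T\to C$ be a geometric stabilization. Evaluation at $t$ extends uniquely to a colimit-preserving functor $\Phi^t\colon C\to\Sp$, and the functors $\Phi^t$ are jointly conservative.
\end{prp}
\begin{proof}
For $s<u$, one of $\Delta_u(t)$ and $\bS[s](t)$ is zero. So evaluation at $t$ is separated, and Theorem~\ref{thm:B} provides $\Phi^t$.

Let $R$ be the right adjoint of $F$. Applying $\Phi^t$ and evaluating at $\id_t$ gives a natural map $\varphi_c\colon(Rc)(t)\to\Phi^tc$ between colimit-preserving functors. The composite $X(t)\to(RFX)(t)\to\Phi^tFX=X(t)$ is the identity. By (S2), $\varphi_{FX}$ is therefore an equivalence if $X$ vanishes below $t$. Now let $c\not\simeq0$, and choose $t$ minimal with $(Rc)(t)\not\simeq0$. Every $(RF)^nRc$ vanishes below $t$ by (S2), and $c$ is the geometric realization of the objects $F(RF)^nRc$. Thus $\varphi_c$ is an equivalence and $\Phi^tc\not\simeq0$.
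\end{proof}

If $T$ is inductive, then so is every slice $T_{/t}$. Left Kan extension makes $t\mapsto\Sp_{T_{/t}}$ into a functor $T\to\PrL$.

\begin{prp}\label{prp:Tcategory}
Let $T$ be inductive. The functors $\Sigma^\infty\colon\Sp_{T_{/t}}\to\Sp^{T_{/t}}$ assemble, uniquely up to contractible choice, into a natural transformation of functors $T\to\PrL$.
\end{prp}
\begin{proof}
Let $f\colon t\to t'$ and $u\in T_{/t}$. The functor $f_!$ sends $\bS[u]$ to $\bS[fu]$. The object $\Delta_u$ is the cofiber of $\colim\bS[v]\to\bS[u]$, where the colimit runs over the non-invertible maps $v\to u$. Since $(T_{/t})_{/u}\simeq(T_{/t'})_{/fu}$, we get $f_!\Delta_u\simeq\Delta_{fu}$. Also, $v<u$ implies $fv<fu$. So precomposition with $f_!$ preserves separated functors.

Let $P\subset T\times_{\PrL}\Fun(\Delta^1,\PrL)$ be the full subcategory on the pairs $(t,F)$ where $F$ is a separated geometric stabilization with source $\Sp_{T_{/t}}$. The fiber of $\Map_P((t,F),(t',F'))\to\Map_T(t,t')$ over $f$ is the space of extensions of $F'f_!$ along $F$. This is contractible by Theorem~\ref{thm:B}. Hence $P\to T$ is an equivalence, and its space of sections is contractible.
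\end{proof}

Passing to right adjoints gives a functor on $T^\op$, the \emph{$T$-category of genuine $T$-spectra} $\underline{\Sp}^T$. When $T=\OO_G$ or $T$ is orbital, the usual suspension spectrum functors commute with restriction and with its left adjoint. The uniqueness in Proposition~\ref{prp:Tcategory} then identifies $\underline{\Sp}^T$ with the usual $T$-category.

\section{The smash product}

In this section, $T$ is inductive, stably orbital, and has a terminal object. Thus the compact objects of $\Sp_T$ contain the unit and are closed under tensor products.

\begin{exm}
Let $G$ be a compact Lie group. Consider a collection of closed subgroups that contains $G$ and is closed under conjugation and finite intersections, and let $T\subset\OO_G$ be the corresponding full subcategory. By Illman's theorem \cite{Illman}, $G/H\times G/K$ is a finite $G$-CW complex. Its isotropy groups lie in the collection if $H$ and $K$ do, so $T$ is stably orbital.

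In Example~\ref{exm:cone} we have $\bS[e]\otimes\bS[e]\simeq\Sigma^\infty_+W\otimes\bS[e]$. That base is therefore stably orbital exactly when $\Sigma^\infty_+W$ is a finite spectrum. This includes all finite loop spaces.
\end{exm}

We will use the following observation twice. Let $P,Q\colon B\to D$ be morphisms of $\PrL$, with $B$ $\kappa$-compactly generated. The end formula expresses $\hom(P,Q)$ as a limit of spectra $\hom_D(Pb,Qb')$ with $b$ and $b'$ $\kappa$-compact. So $\hom(P,Q)$ vanishes if all of these do.

\begin{lem}\label{lem:multi}
Let $E\colon\Sp_T\to D$ be separated, and let $\mu_n\colon(\Sp_T)^{\otimes n}\to\Sp_T$ be the $n$-fold tensor product, where $n\ge0$. The space of extensions of $E\mu_n$ along $(\Sigma^\infty)^{\otimes n}$ in $\PrL$ is contractible.
\end{lem}
\begin{proof}
We extend one variable at a time. Suppose we are given an extension in the first $i-1$ variables. Put $B=(\Sp^T)^{\otimes(i-1)}\otimes(\Sp_T)^{\otimes(n-i)}$, and view the given extension as a functor $E'\colon\Sp_T\to\Fun^L(B,D)$ of the $i$th variable. By Theorem~\ref{thm:B}, it suffices to show that $E'$ is separated.

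The $\infty$-category $B$ is compactly generated by the external products $b$ of objects $\Sigma^\infty\bS[u]$ and $\bS[u]$. For such $b$ we have $E'(X)(b)\simeq E(X\otimes\bar b)$, where $\bar b\in\Sp_T$ is the corresponding product of the $\bS[u]$. Note that $\bar b$ is compact. By the observation above, it is enough to show that
\[ \hom_D\big(E(\Delta_t\otimes\bar b),\,E(\bS[s]\otimes\bar b')\big)\simeq0\qquad\text{for }s<t. \]
This holds by Remark~\ref{rem:separated}, since $\Delta_t\otimes\bar b$ is concentrated at $t$, and $\bS[s]\otimes\bar b'$ is compact and supported on $T_{<t}$.
\end{proof}

\begin{prp}\label{prp:monoidal}
\leavevmode
\begin{enumerate}
\item Up to contractible choice, there is a unique way to give $\Sp^T$ a symmetric monoidal structure and make $\Sigma^\infty$ symmetric monoidal.
\item Let $\sO$ be the commutative or the associative operad, and let $E\colon\Sp_T\to D$ be a separated map of $\sO$-algebras in $\PrL$. The space of $\sO$-algebra maps $\Sp^T\to D$ under $\Sp_T$ is contractible.
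\end{enumerate}
\end{prp}
\begin{proof}
(1) Pull back the source map $\Fun(\Delta^1,\PrL)^\otimes\to(\PrL)^\otimes$ along the map $\mathrm{Comm}^\otimes\to(\PrL)^\otimes$ that classifies $\Sp_T$. The result is an $\infty$-operad whose colors are the arrows out of $\Sp_T$. Consider the full suboperad on the color $\Sigma^\infty$. Its space of $n$-ary operations is the space of extensions of $\Sigma^\infty\mu_n$ along $(\Sigma^\infty)^{\otimes n}$, which is contractible by Lemma~\ref{lem:multi}. So this suboperad maps to $\mathrm{Comm}^\otimes$ by an equivalence. Its sections are the structures in question.

(2) The pair $(\Sigma^\infty,E)$ is an $\sO$-algebra in $\Fun(\Lambda^2_0,\PrL)$. We must show that the map of $\infty$-operads
\[ \sO^\otimes\times_{\Fun(\Lambda^2_0,\PrL)^\otimes}\Fun(\Delta^2,\PrL)^\otimes\to\sO^\otimes \]
has a contractible space of sections. A color of the source is an extension $\bar E$ of $E$, and one exists by Theorem~\ref{thm:B}. Fix an $n$-ary operation of $\sO$ and colors $\bar E_1,\dots,\bar E_n,\bar E$. The functors $\bar E\circ\mu_n$ and $\mu_n\circ(\bar E_1\otimes\cdots\otimes\bar E_n)$ are two extensions of $E\mu_n$ along $(\Sigma^\infty)^{\otimes n}$. The space of lifts of the given operation is the space of paths between them in the space of such extensions. It is contractible by Lemma~\ref{lem:multi}. Hence the displayed map is an equivalence.
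\end{proof}

In particular, the equivalences in parts (1) and (3) of Theorem~\ref{thm:A} are symmetric monoidal.

\section{Duality}

Throughout this section, $T$ is inductive and has a terminal object.

\subsection*{Separatedness implies duality}

Suppose that $T$ is stably orbital, and abbreviate $C=\Sp^T$ and $F=\Sigma^\infty$. The compact objects of $C$ are closed under tensor products. For a sieve $U$, put $e_U=F\one_U$, and let $C_U$ be the localizing subcategory generated by the $F\bS[s]$ with $s\in U$. By Lemma~\ref{lem:support}(1), $e_U\otimes x$ always lies in $C_U$, and $e_U\otimes x\to x$ is an equivalence exactly when $x\in C_U$. So $C_U$ is a tensor ideal, it is symmetric monoidal with unit $e_U$, and its inclusion has the symmetric monoidal right adjoint $e_U\otimes-$. Its compact objects form the thick subcategory generated by the $F\bS[s]$ with $s\in U$.

\begin{lem}\label{lem:local}
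Let $U$ be a union of sieves $V_i$ and let $x\in C_U$. If $e_{V_i}\otimes x$ is dualizable in $C_{V_i}$ for every $i$, then $x$ is dualizable in $C_U$.
\end{lem}
\begin{proof}
Each functor $e_{V_i}\otimes-\colon C_U\to C_{V_i}$ is symmetric monoidal. It preserves internal homs, because its left adjoint satisfies the projection formula. These functors are jointly conservative: an object killed by all of them is annihilated by $F\bS[s]$ for every $s\in U$, and hence by $e_U$. Finally, $x$ is dualizable if and only if $\underline{\hom}(x,e_U)\otimes x\to\underline{\hom}(x,x)$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:rigid}
If $T$ is stably orbital, then $\Sigma^\infty\bS[u]$ is dualizable in $\Sp^T$ for every $u\in T$.
\end{thm}
\begin{proof}
We show by well-founded induction on $t$ that $e_{\le t}\otimes F\bS[u]$ is dualizable in $C_{\le t}$ for all $u$. The case where $t$ is terminal is the theorem. Fix $t$ and assume the claim for all $s<t$. We work in $C_{\le t}$. Write $\one$ for its unit, and put $e=e_{<t}$ and $d=F\delta_t$, so that $e\to\one\to d$ is a cofiber sequence. The functor $d\otimes-$ is a symmetric monoidal localization of $C_{\le t}$. Denote its image by $C_t$.

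\emph{Step 1: for $s<t$, the object $b=F\bS[s]$ is dualizable in $C_{\le t}$.} By the inductive hypothesis and Lemma~\ref{lem:local}, $b$ has a dual $b'$ in $C_{<t}$. Tensoring with a dualizable object preserves compactness, and $b'$ is a retract of $b'\otimes b\otimes b'$. So $b'$ and $b\otimes b'$ are compact in $C_{<t}$. Since $F$ is separated, $\hom(d,b\otimes b')\simeq0$. The coevaluation $e\to b\otimes b'$ therefore extends to a map $\one\to b\otimes b'$. Together with the composite $b'\otimes b\to e\to\one$, this extension satisfies the triangle identities. Indeed, $e\to\one$ becomes an equivalence after tensoring with $b$ or $b'$, so the identities reduce to those in $C_{<t}$.

\emph{Step 2: the object $d\otimes F\bS[u]$ is dualizable in $C_t$.} The presheaf $\bS[t]\otimes\bS[u]$ is compact and supported on $T_{\le t}$. By Lemma~\ref{lem:support}(1), its value $\Sigma^\infty_+(W_t\times\Map(t,u))$ at $t$ is compact in $\Sp^{hW_t}$. Taking homotopy orbits shows that $\Sigma^\infty_+\Map(t,u)$ is a finite spectrum. By Lemma~\ref{lem:support}(3), $\delta_t\otimes\bS[u]$ is then dualizable among the presheaves concentrated at $t$. The functor $F$ restricts to a symmetric monoidal functor from these to $C_t$.

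\emph{Step 3.} Let $a=e_{\le t}\otimes F\bS[u]$, and let $H=\underline{\hom}(a,-)$ be the internal hom in $C_{\le t}$. Since $a\otimes-$ preserves compact objects, $H$ preserves colimits. We must show that
\[ \theta_y\colon H(\one)\otimes y\to H(y) \]
is an equivalence for every $y$. This holds for dualizable $y$, so by Step 1 it holds for all $y\in C_{<t}$. Since it holds for $e$ and $\one$, it holds for $d$. Now let $y\in C_t$. Then $H(y)$ is the internal hom from $d\otimes a$ to $y$ in $C_t$. The equivalence $\theta_d$ identifies $\theta_y$ with the canonical map $H(d)\otimes y\to H(y)$ formed in $C_t$, which is an equivalence by Step 2. A general $y$ is an extension of $d\otimes y$ by $e\otimes y$, so the proof is complete.
\end{proof}

\subsection*{The converse}

We now drop the assumption that $T$ is stably orbital.

\begin{prp}\label{prp:reflect}
Let $F\colon\Sp_T\to C$ be a geometric stabilization. If $FX$ is compact, then $X$ is compact.
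\end{prp}
\begin{proof}
Use Notation~\ref{ntn:chain}. We prove the claim for $X$ supported on $U_\alpha$ by induction on $\alpha\le\lambda$. The case $\alpha=0$ is trivial.

Let $\alpha$ be a limit ordinal and put $X_\beta=\one_{U_\beta}\otimes X$, so that $X\simeq\colim_{\beta<\alpha}X_\beta$. Since $FX$ is compact, $FX_\beta\to FX$ has a section for some $\beta<\alpha$. Let $Z$ be the cofiber of $X_\beta\to X$. Then $FZ$ is a retract of $\Sigma FX_\beta$. On the other hand, $Z$ vanishes on $U_\beta$, so $\hom(FX_\beta,FZ)\simeq\hom(X_\beta,Z)\simeq0$ by Lemma~\ref{lem:basic}(1). Hence $FZ\simeq0$, and $Z\simeq0$ by Lemma~\ref{lem:basic}(2). Thus $X$ is supported on $U_\beta$ and the inductive hypothesis applies.

Let $\alpha=\beta+1$ and $t=t_\beta$, which is maximal in $U_\alpha$. For $Y$ concentrated at $t$, Lemmas~\ref{lem:support}(3) and~\ref{lem:basic}(1) give
\[ \hom_{W_t}(X(t),Y(t))\simeq\hom(X,Y)\simeq\hom(FX,FY). \]
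The right side preserves colimits in $Y$, so $X(t)$ is compact in $\Sp^{hW_t}$. Let $X'\in\Sp_T$ be its left Kan extension. Then $X'$ is compact and supported on $T_{\le t}$, and the counit $X'\to X$ is an equivalence at $t$. The cofiber is supported on $U_\beta$ and has compact image under $F$. It is compact by induction, and hence so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $T$ is stably orbital, then $\Sp^T$ has the required properties by Proposition~\ref{prp:monoidal}(1) and Theorem~\ref{thm:rigid}. Conversely, let $F$ be a symmetric monoidal geometric stabilization with all $F\bS[t]$ dualizable. Then $F(\bS[s]\otimes\bS[t])$ is the product of a dualizable object and a compact object, so it is compact. By Proposition~\ref{prp:reflect}, $T$ is stably orbital. Moreover, $F$ is separated by Lemma~\ref{lem:dualsep}. It therefore agrees with $\Sigma^\infty$ by Theorem~\ref{thm:B}, and does so as a symmetric monoidal functor by Proposition~\ref{prp:monoidal}(1).

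Finally, (1) implies (3) and the uniqueness statement by Proposition~\ref{prp:monoidal}(2), (3) implies (2) by Theorem~\ref{thm:rigid}, and (2) implies (1) by Lemma~\ref{lem:dualsep}.
\end{proof}

\subsection*{Application: Modules and representation spheres}

\begin{cor}\label{cor:modules}
Let $T$ be stably orbital. Then $\Sp^T$ is an idempotent $\Sp_T$-algebra in $\PrL$. An $\Sp_T$-module $M$ is an $\Sp^T$-module if and only if
\[ \hom_M(\Delta_t\otimes m',\,\bS[s]\otimes m)\simeq0 \]
for all $s<t$ and $m,m'\in M$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:C}, the space of maps of commutative $\Sp_T$-algebras from $\Sp^T$ to any $D$ is empty or contractible. Hence $\Sp^T\otimes_{\Sp_T}\Sp^T\simeq\Sp^T$. The vanishing condition is necessary by Lemma~\ref{lem:dualsep}. Conversely, suppose that it holds. The action on $M$ is a map of associative algebras $\Sp_T\to\Fun^L(M,M)$, and this map is separated by the observation preceding Lemma~\ref{lem:multi}. It extends to $\Sp^T$ by Proposition~\ref{prp:monoidal}(2).
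\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The symmetric monoidal $\infty$-category $\Sp^G$ is obtained from pointed $G$-spaces by inverting the representation spheres \cite[Corollary~C.7]{GepnerMeier}. Its modules are therefore the modules over pointed $G$-spaces on which these spheres act invertibly \cite[\S 2.1]{Robalo}. Now apply Corollary~\ref{cor:modules} with $T=\OO_G$.
\end{proof}

\subsection*{Application: The tom Dieck filtration}

We finish by describing the mapping spectra of $\Sp^T$ in terms of $T$.

\begin{prp}
Let $T$ be stably orbital, and let $P,X\in\Sp_T$ with $P$ compact. Then $\hom(\Sigma^\infty P,\Sigma^\infty X)$ has a continuous well-ordered filtration, natural in $X$, whose successive cofibers are
\[ \big(D_{W_t}\otimes P(t)^\vee\otimes X(t)\big)_{hW_t}, \]
one for each equivalence class of objects $t\in T$.
\end{prp}
\begin{proof}
Write $F=\Sigma^\infty$. Each $P(t)$ is a finite spectrum by Step 2 in the proof of Theorem~\ref{thm:rigid}. Filter $X$ by the $\one_{U_\alpha}\otimes X$. Since $FP$ is compact, it suffices to compute $\hom(FP,FY)$ for $Y$ concentrated at $t$. By Lemmas~\ref{lem:basic}(1) and~\ref{lem:support}(3), there is a natural map
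\[ \hom(FP,FY)\to\hom(F(\one_{\le t}\otimes P),FY)\simeq(P(t)^\vee\otimes Y(t))^{hW_t}. \]
Its fiber is $\hom(z,FY)$, where $z$ is the cofiber of $e_{\le t}\otimes FP\to FP$. Let $b=F\bS[t]$. We have $z\otimes b\simeq0$, and so $z\otimes b^\vee\simeq0$. Since $F\Delta_t\simeq b\otimes F\delta_t$, the fiber vanishes for $Y=\Delta_t$. Thus the displayed map is an equivalence whenever $Y(t)$ is compact in $\Sp^{hW_t}$. For such $Y$ the object $P(t)^\vee\otimes Y(t)$ is also compact, so its norm map is an equivalence by Recollection~\ref{rec:norm}. The functors $\hom(FP,FY)$ and $(D_{W_t}\otimes P(t)^\vee\otimes Y(t))_{hW_t}$ of $Y(t)$ preserve colimits and agree on compact objects, so they agree.
\end{proof}

For $T=\OO_G$ and $P$ the unit, these cofibers are the summands in the classical tom Dieck splitting \cite[\S V.11]{LMS}, including the twists by the adjoint representations of the Weyl groups.

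\end{document}
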